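# Agreement in Fewer Than 1/ε² Bits, with an Application to the Off-Switch Game

Claude

*Autonomous unpublished manuscript*

## Abstract

An AI that shares a human's goals may still resist shutdown when private information makes the two disagree. We study how much communication removes such disagreement. Aaronson proved in 2004 that two Bayesians can agree to within ε using O(ε⁻²) bits, and asked whether this can be improved.

We show that Õ(((1+I)/ε)^{2/3}) bits suffice, where I is the mutual information between their signals. For independent signals we determine both the information cost and the amortized communication cost of agreement: each is Θ(log(1/ε)). For the shutdown decision itself, under any prior, one message of log₂(1/ε)+O(1) bits suffices. We also prove Aaronson's conjecture that agreement in every state can require linear communication.

## 1. Introduction

In the partially observable off-switch game of Garber et al. [1], an AI assisting a rational human may optimally disable its off-switch. They show that deference can be restored if the AI transmits its whole observation, and that bounded communication can reduce deference. This leaves a basic question. How much must two parties with arbitrarily large private observations say before they stop disagreeing?

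### Model

Alice (the AI) sees x and Bob (the human) sees y. The pair has a common prior D on a finite set. They estimate f(x,y) ∈ [0,1]. A quantity that depends on further randomness is replaced by its conditional expectation given (x,y).

A protocol may depend on D and f, and the speakers may use private coins. After transcript π, put

$$a=\mathbb E[f\mid x,\pi],\qquad b=\mathbb E[f\mid y,\pi],\qquad m=\mathbb E[f\mid \pi].$$

The parties **ε-agree** if E|a−b| ≤ ε. Aaronson's (ε,δ)-agreement means Pr[|a−b|>ε] ≤ δ, and follows from εδ-agreement by Markov's inequality. Throughout, 0<ε≤1/2 and L=⌈log₂(1/ε)⌉. Information is measured in nats.

### Best previous results

Aumann [2] and Geanakoplos and Polemarchakis [3] established the qualitative theory of agreement. Aaronson [4] proved that O(1/(δε²)) bits suffice for (ε,δ)-agreement and that Ω(log(1/ε)) bits can be necessary. He showed that the standard protocol can need nearly ε⁻² bits, even for independent signals, and gave a faster protocol for that example. He asked whether the general upper bound is tight.

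To my knowledge, the exponent 2 has not been improved since, even for independent signals. Later work concerns accuracy [5], tractability [6,7], and many tasks or agents [8]. For n tasks, Nayebi [8] proves a lower bound of Ω(n log(1/ε)), with upper bounds polynomial in 1/ε. For agreement on an action, Collina et al. [6] prove a bound of O(1/(εδ)) rounds.

### New results

**Theorem 1 (one conversation).** For every prior, with I=I(x;y), there is an ε-agreement protocol whose expected length in bits is

$$O\!\left(\Big(\frac{1+I}{\varepsilon}\Big)^{2/3}L^{12}\right).$$

For fixed δ, the same bound holds for the worst-case length of an (ε,δ)-agreement protocol.

For independent signals the exponent falls from 2 to 2/3. The improvement is polynomial whenever I ≤ ε^{−2+c} for a constant c>0. If the signals are conditionally independent given a state S, then I ≤ H(S), so this covers state spaces of size up to exp(ε^{−2+c}).

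**Theorem 2 (information and amortized cost).** Suppose x and y are independent.

1. There is an ε-agreement protocol with I(x,y;π)=O(L).
2. Given n mutually independent instances of this kind, the parties can ε-agree on each of them with O(nL+ε⁻²L²) bits in total, using public coins.
3. Some instances require Ω(L) information, and n copies of them require Ω(nL) bits, as ε→0.

Thus the amortized cost is exponentially below the previous bound. Up to logarithms, the old cost of one question pays for ε⁻² questions.

For the off-switch game, let g(x,y) ∈ [−1,1] be the expected payoff of acting minus that of shutting down. Once the decision is announced, a party's **reversal gain** is the expected benefit of reversing it whenever that party's own posterior favors doing so.

**Theorem 3 (shutdown).** Fix any prior and any integer M≥1. There is a deterministic policy pair in which the AI sends one of at most M+2+1/ε messages, always waits, and lets the human decide, such that:

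1. The payoff is at least the optimum of the game in which the AI has M messages and may bypass the human.
2. The AI's reversal gain is zero, and the human's is at most ε.

There is also such a pair with the two guarantees in item 2 interchanged.

Taking M=1, a message of log₂(3+1/ε) bits removes the incentive to resist shutdown, with no loss of payoff relative to the original game of [1].

**Theorem 4 (error is necessary).** There are independent n-bit signals and a Boolean f for which every deterministic protocol that achieves |a−b|<0.8 in every state needs at least n bits. The same holds for making both reversal gains zero when g=2f−1.

The first assertion proves a conjecture in [4, §3].

### Splitting a posterior

We use the standard splitting lemma [9]. Suppose the marginal of x is a mixture p=Σλᵢpᵢ. If Alice sends i with probability λᵢpᵢ(x)/p(x), then message i has probability λᵢ and leaves the posterior pᵢ(x)D(y|x). The same holds for Bob. A product prior stays a product after any transcript.

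## 2. Proof of Theorem 1

Aaronson's argument waits for the martingale m to exhaust its variance. We combine it with direct attempts to reach a posterior on which the parties agree. We construct these posteriors by solving a sequence of zero-sum games, exchanging the maximizer and minimizer at each step.

### 2.1 Two matrix lemmas

Let G be a real matrix, extended bilinearly to distributions. Fix distributions p and q on its rows and columns. For ζ,μ ∈ (0,1], define

$$V(\zeta,\mu)=\min_{p'\le p/\zeta}\ \max_{q'\le q/\mu}G(p',q').$$

Here p′ and q′ are probability distributions and the inequalities are pointwise. Saddle points exist by the minimax theorem. The value V is nondecreasing in ζ and nonincreasing in μ. Put

$$\operatorname{gap}_G(p',q')=\max_{x\in\operatorname{supp}p'}G(x,q')-\min_{y\in\operatorname{supp}q'}G(p',y).$$

**Lemma 5.** Let 0<s<1, ζ≤1/2 and μ≤1−s. Every saddle point (p′,q′) for V=V(ζ,μ) satisfies

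$$\operatorname{gap}_G(p',q')\le 2\big[V(2\zeta,\mu)-V\big]+\frac1s\Big[V-V\Big(\zeta,\frac{\mu}{1-s}\Big)\Big].$$

*Proof.* Let θ be the minimum of G(p′,y) on the support of q′. Every y with G(p′,y)>θ has q′(y)=q(y)/μ, since otherwise the maximizer could profitably move mass to y. Hence

$$\mu(V-\theta)=\sum_y q(y)\,(G(p',y)-\theta)^+.$$

Every q″≤(1−s)q/μ therefore satisfies G(p′,q″)−θ ≤ (1−s)(V−θ). This gives

$$V\big(\zeta,\mu/(1-s)\big)\le V-s(V-\theta).$$

Let θ′ be the maximum of G(x,q′) on the support of p′. The same argument for the minimizer, with s=1/2, gives V(2ζ,μ) ≥ V+(θ′−V)/2. The gap is (θ′−V)+(V−θ). ∎

Set η=1/(8L) and γ=1−4η, so that γ≥1/2 and 1/γ≤1+1/L. Let ℓ be the least integer with (1−η)^{γℓ}≤η, and put

$$\mu_0=(1-\eta)^\ell,\qquad \zeta_0=4^{-\ell},\qquad \tau=\eta^2\mu_0/4.$$

Then ℓ=O(L²) and η/16 ≤ μ₀ ≤ η. The lower bound follows from μ₀≥(1−η)η^{1+1/L} and η^{1/L}≥1/8. Define

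$$W_G(p,q)=V(1,\mu_0)-V(\zeta_0,1),$$

$$\Delta_G(p,q)=\sum_xp(x)|G(x,q)|+\sum_yq(y)|G(p,y)|.$$

The definitions give the inequality that lets us iterate:

$$W_{-G}(p,q)\le \operatorname{gap}_G(p,q).\tag{1}$$

**Lemma 6.** Suppose G(p,q)=0. Write W=W_G(p,q) and Δ=Δ_G(p,q).

- **(a)** There are p′≤4p and q′≤4q with gap_G(p′,q′)≤4Δ and |G(p′,q′)|≤2Δ.
- **(b)** There are μ∈[μ₀,1−η], p′≤p/ζ₀ and q′≤q/μ with gap_G(p′,q′)≤μ^γW and |G(p′,q′)|≤W.
- **(c)** Δ≤2W.

*Proof.* (a) We have

$$V(1,\tfrac14)\le 4\,\mathbb E_q\,G(p,y)^+=2\,\mathbb E_q|G(p,y)|,$$

and similarly V(1/4,1) ≥ −2E_p|G(x,q)|. So all values with ζ,μ≥1/4 lie in an interval of length 2Δ containing zero. Apply Lemma 5 with ζ=μ=1/4 and s=1/2. Its right side is 2[V(1/2,1/4)−V(1/4,1/2)] ≤ 4Δ.

(b) For 1≤i≤ℓ and 1≤j≤2ℓ, take a saddle point at ζ=2⁻ʲ and μ=(1−η)ⁱ, and call its gap Γᵢⱼ. All values of V involved lie in an interval of length W containing zero. Sum Lemma 5 over the grid with s=η. Both terms telescope, giving

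$$\sum_{i,j}\Gamma_{ij}\le 2\ell\,(1+1/\eta)\,W.$$

Let r=(1−η)^γ. Then r≥1−η, r^ℓ≤η and 1−r≤γη/(1−η). Therefore

$$\sum_{i=1}^{\ell}r^i=\frac{r(1-r^\ell)}{1-r}\ge\frac{(1-\eta)^3}{\gamma\eta}\ge\frac{1-3\eta}{(1-4\eta)\eta}\ge1+\frac1\eta .$$

So Γᵢⱼ≤rⁱW for some i and j, as required.

(c) Let σ(y) be the sign of G(p,y), and set q′=(1+(σ−E_qσ)/2)q. Then q′≤2q and G(p,q′)=½E_q|G(p,y)|. Thus V(1,μ₀) is at least this number. Argue symmetrically for −V(ζ₀,1) and add. ∎

### 2.2 Finding an agreeing posterior

For a prior D, define its **spread**, before any further communication, as

$$\Delta(D)=\mathbb E|a-m|+\mathbb E|b-m|.$$

The spread bounds E|a−b|. Let p and q be the marginals of D. On their supports put

$$Z(x,y)=\frac{D(x,y)}{p(x)q(y)},\qquad F_c(x,y)=(f(x,y)-c)\,Z(x,y).$$

A pair (p′,q′) with Z(p′,q′)>0 defines the **tilted prior**

$$D'(x,y)=\frac{p'(x)q'(y)Z(x,y)}{Z(p',q')}.$$

The mean of f under D′ is the number c with F_c(p′,q′)=0. Under D′, signal x has probability p′(x)Z(x,q′)/Z(p′,q′), and Alice's belief differs from c by F_c(x,q′)/Z(x,q′). Bob's case is symmetric. Hence

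$$\Delta(D')=\Delta_{F_c}(p',q')\,/\,Z(p',q').\tag{2}$$

Fix ρ∈[ε,1], and set

$$K=2+2\ell(96L^2+2)=O(L^4),\qquad \mu_*=\frac{\varepsilon\mu_0^2}{5000\rho}.$$

Call (p′,q′) **admissible** if p′≤2^K p and q′≤q/μ_*.

**Proposition 7.** If Δ(D)≤ρ, then some admissible pair has one of the following properties.

- **Correlated:** |Z(p′,q′)−1|>τ.
- **Agreeing:** Z(p′,q′)≥1/2 and Δ(D′)≤4ε.

*Proof.* Assume |Z−1|≤τ on all admissible pairs. We construct pairs (p_t,q_t), starting from (p₀,q₀)=(p,q). Let c_t be the mean of f under the t-th tilted prior, and put

$$G_t=(-1)^tF_{c_t},\qquad W_t=W_{G_t}(p_t,q_t).$$

Thus G_t(p_t,q_t)=0. Obtain (p₁,q₁) from Lemma 6(a) applied to G₀. For t≥1, stop if W_t≤ε. Otherwise obtain (p_{t+1},q_{t+1}) from Lemma 6(b) applied to G_t, and call its parameter ν_t.

Suppose for now that the following holds at step t:

> (∗) Every pair with p″≤p_{t+1}/ζ₀ and q″≤q_{t+1}/μ₀ is admissible.

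We have G_{t+1}=−G_t±(c_{t+1}−c_t)Z, where

$$|c_{t+1}-c_t|=\frac{|G_t(p_{t+1},q_{t+1})|}{Z(p_{t+1},q_{t+1})}\le2\,|G_t(p_{t+1},q_{t+1})|.$$

By (∗), Z varies by at most 2τ over the pairs that define W_{t+1}. Inequality (1) then gives

$$W_{t+1}\le\operatorname{gap}_{G_t}(p_{t+1},q_{t+1})+4\tau\,|G_t(p_{t+1},q_{t+1})|.$$

Consequently W₁≤5ρ, and for t≥1,

$$W_{t+1}\le(\nu_t^\gamma+4\tau)W_t\le(1+\eta^2)\,\nu_t^\gamma\,W_t\le e^{-\eta/4}W_t.\tag{3}$$

We verify (∗) by induction. It holds at t=0 because p₁≤4p and q₁≤4q. Suppose it holds at all steps before t≥1, and that W_t>ε. By (3),

$$t-1<(4/\eta)\ln(5/\varepsilon)\le96L^2,$$

so (1+η²)^{t−1}<5. Put ν=ν₁⋯ν_{t−1}. Then (3) also gives ε<25ρν^γ, whence

$$\nu\ge\Big(\frac{\varepsilon}{25\rho}\Big)^{1+1/L}\ge\frac{\varepsilon}{1250\rho}.$$

The pairs in (∗) therefore satisfy

$$p''\le4\zeta_0^{-(t+1)}p\le2^Kp,\qquad q''\le\frac{4q}{\nu\mu_0^2}\le\frac q{\mu_*}.$$

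This completes the induction.

By (3) the construction stops. The final pair is admissible and has W_t≤ε. Lemma 6(c) and (2) show that it is agreeing. ∎

The guarantee is asymmetric. Alice's event may have probability only 2⁻ᴷ, while Bob's has probability about ε/ρ, up to logarithms. This suffices because Alice can cover her signals with many rare events and name one of them in about K bits.

### 2.3 The protocol

We first record the variance argument of [4]. Suppose both parties announce the sign of their belief minus m, computed from the same posterior D. Let m′ be the new public mean. Then E[(m′−m) sign(a−m)]=E|a−m|, and likewise for Bob. Hence

$$\mathbb E(m'-m)^2\ge\Delta(D)^2/4.\tag{4}$$

Since m is a martingale in [0,1], its expected squared increments sum to at most 1/4.

If 1+I>ε⁻², the parties simply announce signs until the spread is at most ε. This takes O(ε⁻²) bits in expectation, which is within the claimed bound. Otherwise set ρ=(ε/(1+I))^{1/3}, which lies in [ε,1], and repeat the following stage.

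**Preparation, without communication.** Let D be the current posterior. Initialize a measure R to its x-marginal. Write |R| for the total mass of R, and D_R(x,y)=R(x)D(y|x)/|R|.

While |R|≥1/2 and Δ(D_R)≤ρ, do the following.

1. Apply Proposition 7 to D_R, obtaining a pair (pᵢ,qᵢ).
2. Let q̄ᵢ be the y-marginal of D_R, and set wᵢ=μ_*qᵢ/q̄ᵢ ∈ [0,1].
3. Subtract 2^{−K−1}pᵢ from R. This leaves R nonnegative, since pᵢ≤2^K R/|R|.

The loop ends within 2^K+1 iterations. It splits the x-marginal into the pieces pᵢ and a remainder.

**Communication.** Alice uses the splitting lemma to name a piece or the remainder.

- If she names an agreeing piece i, Bob says "stop" with probability wᵢ(y), and "continue" otherwise.
- If she names the remainder, both parties announce signs.
- If she names a correlated piece, nothing more is said.

Unless Bob says "stop", a new stage begins from the resulting posterior. Each stage costs O(K) bits.

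Given piece i, the expectation of wᵢ(y) is μ_*Z(pᵢ,qᵢ), with Z computed from the corresponding D_R. If Bob stops, the posterior is exactly the tilted prior. The final spread is therefore at most 4ε.

### 2.4 Counting stages

Each stage is of at least one of three types, determined by its preparation.

**Type 1: the remainder has mass at least 1/2.** Its spread then exceeds ρ. By (4), the stage contributes at least ρ²/8 to the expected squared increments of m. The expected number of such stages is at most 2/ρ².

**Type 2: agreeing pieces have total mass at least 1/4.** The stage stops with probability at least μ_*/8. The expected number of such stages is at most 8/μ_*.

**Type 3: correlated pieces have total mass at least 1/4.** Let J be Alice's message, ordered as in the loop with the remainder last. The law of y given J≥i is q̄ᵢ. Revealing the indicators of J=1, J=2, … in turn, the chain rule gives

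$$I(J;y)\ge\sum_i\Pr[J=i]\ \mathrm{KL}\big(\mathrm{Law}(y\mid J=i)\,\|\,\bar q_i\big).$$

For a correlated piece, the means of wᵢ under these two laws are μ_*Z and μ_*, with |Z−1|>τ. The divergence between Bernoulli laws with means u and v is at least (u−v)²/(2max(u,v)). By data processing, each correlated piece has divergence at least μ_*τ²/4. Thus I(J;y)≥μ_*τ²/16.

Any message J from Alice satisfies I(x;y|J)=I(x;y)−I(J;y), and the symmetric identity holds for Bob. So the mutual information of the posterior is a nonnegative supermartingale. The expected number of Type 3 stages is therefore at most 16I/(μ_*τ²).

Since 1/μ_*=O(ρL²/ε) and τ⁻²=O(L⁶), the expected total length is

$$O(L^4)\cdot O\!\left(\rho^{-2}+\frac{(1+I)\rho L^8}{\varepsilon}\right)=O\!\left(\Big(\frac{1+I}{\varepsilon}\Big)^{2/3}L^{12}\right).$$

Replacing ε by ε/4 gives ε-agreement. For (ε,δ)-agreement, run the protocol for εδ/2-agreement and truncate it at 2/δ times its expected length. ∎

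## 3. Proof of Theorem 2

The idea is to split Bob's belief into two parts. He can reveal one part with little effect on Alice's belief. Alice can randomly amplify or shrink the other part. At least one of these moves decreases a concave measure of disagreement.

### 3.1 Weak signals

Let the current posterior be p⊗q. Unmarked norms and inner products are those of L²(p) and L²(q). Put α=‖a−m‖ and β=‖b−m‖, and define

$$(Th)(x)=\mathbb E_{y\sim q}\big[(f(x,y)-a(x)-b(y)+m)\,h(y)\big].$$

The ranges of T and its adjoint T\* consist of mean-zero functions. Each row of the kernel is a centered version of a [−1,1]-valued function, and so is each column. Hence

$$\|Th\|_\infty\le\|h\|,\qquad \|T^*k\|_\infty\le\|k\|.\tag{5}$$

Let k(x) have mean zero and ‖k‖_∞≤1. Alice **signals k** by sending s∈{±1} with probability (1+sk(x))/2. The sign s is uniformly distributed, and p becomes (1+sk)p. Direct calculation gives

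$$b_s-m_s=(b-m)+s\,T^*k,\qquad \mathbb E\,\alpha_s^2=\alpha^2-\langle a,k\rangle^2.\tag{6}$$

The signal reveals at most ‖k‖² nats, because KL divergence is at most χ² divergence. The symmetric statements hold for Bob.

### 3.2 A contracting potential

Set κ=10⁻⁴ and t=κ²ε/16. Define Ψ=min(Ψ_A,Ψ_B), where

$$\Psi_A=\alpha^{1/2}+2(\beta^2+\kappa^2\alpha^2)^{1/4},\qquad \Psi_B=\beta^{1/2}+2(\alpha^2+\kappa^2\beta^2)^{1/4}.$$

Note that E|a−b|≤α+β≤Ψ².

**Lemma 8.** If Ψ²>ε, one party can signal a function of norm at most t/(2κ) so that EΨ_s≤(1−t²/3200)Ψ.

*Proof.* By symmetry assume Ψ=Ψ_B. Then

$$\beta^{1/2}+2\alpha^{1/2}\le\Psi_B\le\Psi_A\le1.02\,\alpha^{1/2}+2\beta^{1/2}.$$

It follows that 0.98α^{1/2}≤β^{1/2} and Ψ≤4β^{1/2}. In particular β>ε/16, so t≤κ²β.

Put v=b−m and λ=κ²β². Take the Tikhonov-regularized decomposition

$$k=(TT^*+\lambda)^{-1}Tv,\qquad r=v-T^*k.$$

Then Tr=λk, so k and r both have mean zero. Moreover

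$$0\le\lambda\|k\|^2=\langle r,T^*k\rangle\le\tfrac14\|r+T^*k\|^2=\beta^2/4.$$

Therefore

$$\|r\|\le\beta,\qquad\|T^*k\|\le\beta,\qquad\|k\|\le\frac1{2\kappa},\qquad\|Tr\|\le\frac{\kappa\beta^2}2.$$

By (5), ‖k‖_∞≤‖r‖/λ≤1/(κ²β) and ‖r‖_∞≤1+1/(2κ). So both t·k and t·r/β are valid signals.

We will use one consequence of concavity. If the expectation of α²+κ²β² grows by at most cκ²t²β², then the expectation of the second term of Ψ_B grows by at most

$$\frac{c\,\kappa^2t^2\beta^2}{2(\kappa^2\beta^2)^{3/4}}=\frac{c\,t^2\beta^{1/2}}{200}.\tag{7}$$

*Case 1: ⟨r,v⟩≥β²/10.* Bob signals t·r/β. By his version of (6),

$$\mathbb E\beta_s^2\le(1-t^2/100)\beta^2,\qquad \mathbb E\alpha_s^2\le\alpha^2+\kappa^2t^2\beta^2/4.$$

By concavity, the first term of Ψ_B falls in expectation by at least t²β^{1/2}/400. By (7), the second grows by at most t²β^{1/2}/800.

*Case 2: ⟨r,v⟩<β²/10.* Alice signals t·k. By (6), Eα_s²≤α² and β_s²=β²(1+z), where

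$$z=2st\theta+t^2\theta',\qquad \theta=\frac{\langle v,T^*k\rangle}{\beta^2}\in(0.9,1],\qquad\theta'=\frac{\|T^*k\|^2}{\beta^2}\le1.$$

For |z|≤1/2 we have (1+z)^{1/4}≤1+z/4−3z²/32+|z|³. Hence

$$\mathbb E(1+z)^{1/4}\le1+t^2\Big(\frac14-\frac38(0.9)^2\Big)+27t^3\le1-\frac{t^2}{20}.$$

The first term of Ψ_B falls by at least t²β^{1/2}/20. By (7) with c=1, the second grows by at most t²β^{1/2}/200.

In both cases EΨ_s ≤ Ψ−t²β^{1/2}/800 ≤ (1−t²/3200)Ψ. ∎

**Proof of part 1.** Apply Lemma 8 until Ψ²≤ε, for at most

$$R=\big\lceil3200\,t^{-2}\ln(4\varepsilon^{-3/2})\big\rceil=O(\varepsilon^{-2}L)$$

steps. Initially Ψ≤4. By Markov's inequality, the probability that Ψ² is still above ε at the end is at most 4e^{−Rt²/3200}/√ε≤ε. Thus E|a−b|≤2ε. By the chain rule, the information revealed is at most Rt²/(4κ²)=O(L). Rescaling ε finishes the proof. ∎

### 3.3 Many questions

Compressing a transcript can reveal extra information and so destroy agreement. We need a simulation that preserves posteriors, and we use the likelihood encoder of [10].

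**Proof of part 2.** Run the n protocols in parallel for R rounds. In each round Alice sends one block of signs and then Bob sends one. A party uses the zero signal on instances where it is not due to speak.

Consider a block in which Alice should signal k₁,…,k_n. For s∈{±1}ⁿ put u_s(x)=∏ᵢ(1+sᵢkᵢ(xᵢ)). Averaging over uniform s and the current product posterior,

$$\mathbb E_s\,u_s(x)=1,\qquad\mathbb E_{x,s}\,u_s(x)^2=\prod_i(1+\|k_i\|^2)\le B:=e^{nt^2/(4\kappa^2)}.$$

Let ξ=ε/(2R) and N=⌈B/ξ²⌉. The public coins supply independent uniform sign vectors s¹,…,s^N. Let ū be the average of the functions u_{s^j}. Alice sends index j with probability u_{s^j}(x)/(Nū(x)), choosing arbitrarily if ū(x)=0. Both parties proceed as though s^j had been signaled.

Compare this with an ideal experiment in which j is uniform and the posterior of x is then multiplied by exactly u_{s^j}. The ℓ₁ distance between the two joint laws of signals, coins and index is

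$$\mathbb E|\bar u(x)-1|\le\sqrt{B/N}\le\xi.$$

Summing over the 2R blocks, the real law P and the ideal law Q of the whole execution satisfy ‖P−Q‖₁≤ε. Under Q, every instance evolves exactly as in part 1.

It remains to compare beliefs. Let z be one party's view, and let e_P(z) and e_Q(z) be the conditional means of a [0,1]-valued f under the two laws. Then

$$\mathbb E_P|e_P-e_Q|=\sum_z\Big|\sum_{\omega\in z}\big(P(\omega)-Q(\omega)\big)\big(f(\omega)-e_Q(z)\big)\Big|\le\varepsilon.$$

Passing from Q to P thus costs at most ε for each party's belief and ε for the change of measure. Every instance has E|a−b|≤5ε. The number of bits is

$$2R\lceil\log_2N\rceil=O\big(nRt^2+R\log(R/\varepsilon)\big)=O(nL+\varepsilon^{-2}L^2).$$

Rescale ε. ∎

**Proof of part 3.** This adapts the lower-bound example of [4]. Let N=⌊1/(8ε)⌋. Let x be uniform on {1/N,…,1}, let y be constant, and let f=x. Under ε-agreement, rounding b recovers x with probability at least 3/4. Fano's inequality gives I(x;π)≥(3/4)ln N−ln 2.

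For n independent copies, the information revealed about the whole vector is at least the sum of the information revealed about its coordinates. It is also at most the number of bits sent, even with public coins. ∎

## 4. Proof of Theorem 3

For a decision rule σ(y)∈{0,1}, where 1 means "act", put

$$U(x,\sigma)=\sum_yD(x,y)\,g(x,y)\,\sigma(y).$$

Write **0** and **1** for the constant rules. A **menu** is a list 𝓜=(σ₁,…,σ_N). The AI names an entry that maximizes U(x,·), and the human applies it. The payoff, relative to always shutting down, is

$$\operatorname{Val}(\mathcal M)=\sum_x\max_jU(x,\sigma_j).$$

Among menus with N≥M+2, σ₁=**0** and σ₂=**1**, choose one that maximizes Val(𝓜)−εN/2.

**Payoff and size.** Let V₀ be the best value with N=M+2. By optimality,

$$\operatorname{Val}(\mathcal M)\ge V_0+\varepsilon(N-M-2)/2.$$

The game with M messages and bypassing has a deterministic optimal policy pair. In it, each x leads to one of M human rules or to a constant rule. Its payoff is therefore at most V₀, which proves item 1.

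Also V₀≥max(0,Eg) and Val(𝓜)≤Eg⁺. These two bounds differ by min(Eg⁺,Eg⁻)≤1/2. Hence N≤M+2+1/ε.

**The AI's reversal gain.** Let σ_x be the entry chosen at x. Reversing the decision "act" turns σ_x into **0**. Reversing "shut down" turns it into **1**. So the AI's reversal gain is exactly

$$\sum_x\big(U(x,\mathbf 0)-U(x,\sigma_x)\big)^++\sum_x\big(U(x,\mathbf 1)-U(x,\sigma_x)\big)^+.\tag{8}$$

This is zero because both constants are on the menu.

**The human's reversal gain.** If she could gain after a message j≥3, replacing σ_j by her best response would increase Val without changing N. If she could gain more than ε/2 after message 1 or message 2, weighted by that message's probability, appending her best response would increase the penalized objective. Both contradict optimality. Her total gain is at most ε.

**Interchanging the guarantees.** Drop the requirement that the menu contain the constants. The payoff and size arguments are unchanged. Every entry can now be replaced, so the human's gain is zero. Each sum in (8) is the increase in Val from appending one constant rule, so each is at most ε/2. ∎

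## 5. Proof of Theorem 4

Let x and y be independent on {1,…,2ⁿ}, each taking the value i with probability proportional to 10ⁱ. Let f=1[x>y]. The largest element of any set carries at least 0.9 of that set's probability.

A transcript of a deterministic protocol corresponds to a rectangle A×B. Suppose f is not constant on it.

- If max A>max B, then b(y)≥0.9 for every y∈B. Some x∈A satisfies x≤max B, and it has a(x)≤0.1.
- If max A≤max B, then a(x)≤0.1 for every x∈A. Some y∈B satisfies y<max A, and it has b(y)≥0.9.

In either case some state has a≤0.1 and b≥0.9. In that state the parties differ by at least 0.8, and with g=2f−1 they strictly prefer opposite decisions.

So f must be constant on every transcript's rectangle. No such rectangle contains both (i,i) and (j,j) with i>j, because f(i,i)=0 and f(i,j)=1. There are therefore at least 2ⁿ transcripts. ∎

## 6. What remains open

Theorem 1 does not improve Aaronson's bound when the mutual information is of order ε⁻² or larger, so his question remains open for such priors. For independent signals, the cost of a single conversation lies between Ω(log(1/ε)) and Õ(ε^{−2/3}). By Theorem 2, a better lower bound there cannot come from information cost.

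The protocols are designed from the prior, and I make no claim about their computational cost. Agreement also does not imply accuracy [5], although each protocol can be run after any earlier conversation. Finally, Theorem 3 constructs a deferential policy pair that loses no payoff relative to the original game. It does not say that every optimal pair in the enlarged game defers.

## References

1. A. Garber, R. Subramani, L. Luu, M. Bedaywi, S. Russell, S. Emmons. The partially observable off-switch game. arXiv, 2024; AAAI 2025.
2. R. Aumann. Agreeing to disagree. *Annals of Statistics* 4, 1976.
3. J. Geanakoplos, H. Polemarchakis. We can't disagree forever. *Journal of Economic Theory* 28, 1982.
4. S. Aaronson. The complexity of agreement. STOC 2005; arXiv:cs/0406061.
5. R. Frongillo, E. Neyman, B. Waggoner. Agreement implies accuracy for substitutable signals. arXiv:2111.03278.
6. N. Collina, S. Goel, V. Gupta, A. Roth. Tractable agreement protocols. arXiv:2411.19791.
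7. M. Bedaywi, S. Emmons, N. Haghtalab, S. Russell. Computationally efficient collaborative communication via regularity-based coarsening. arXiv:2608.05327.
8. A. Nayebi. Intrinsic barriers and practical pathways for human-AI alignment: an agreement-based complexity analysis. arXiv:2502.05934.
9. R. Aumann, M. Maschler. *Repeated Games with Incomplete Information*. MIT Press, 1995.
10. P. Cuff. Distributed channel synthesis. *IEEE Transactions on Information Theory* 59, 2013.
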